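# A short proof that Wick series of Gaussian growth are quasilocal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloviev proved that $:\!e^{g\phi^2}\!:$, and every real Wick series of a free scalar field obeying the same coefficient bound, satisfies Wightman-type axioms with a fundamental length independent of the number of points. We give a short proof with the same hypotheses and constants. We sum the series once, on a permutation-invariant set of complex configurations. Quasilocality then follows from Cauchy's theorem for a rectangle in one complex variable, and clustering follows from a Lipschitz estimate.

## 1. The theorem

### Notation

Write $z^2=(z^0)^2-\mathbf z^2$ for the Minkowski square on $\mathbb C^4$, $e_0=(1,0,0,0)$, and $|\cdot|$ for the maximum norm. Put
$$V_l^-=\{y\in\mathbb R^4: y^2>l^2,\ y^0<0\},\qquad V^-=V_0^-,\qquad V^+=-V^- .$$
For $O\subset\mathbb R^d$ and $0<L\le\infty$, let $A_L(O)$ be the space of holomorphic functions on $\{z\in\mathbb C^d:\operatorname{dist}(z,O)<L\}$ with finite norms
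$$\|f\|_{O,l,N}=\sup_{\operatorname{dist}(z,O)\le l}(1+|z|)^N|f(z)|,\qquad l<L,\quad N=0,1,\dots$$
We omit $O$ from the norm when $O=\mathbb R^d$.

Let $\phi$ be the free neutral scalar field of mass $\mu\ge0$. Its two-point function is the boundary value of the Lorentz-invariant holomorphic function
$$\Delta_+(z)=\frac1{(2\pi)^3}\int e^{-ip\cdot z}\,\frac{d^3\mathbf p}{2p^0},\qquad p^0=\sqrt{\mathbf p^2+\mu^2},\quad \operatorname{Im}z\in V^- .$$

Consider $\varphi=\sum_{r\ge0}\frac{d_r}{r!}:\!\phi^r\!:$. For a complex symmetric $n\times n$ matrix $w$ with zero diagonal, set
$$F_n(w)=\sum_R\ \prod_{j=1}^n d_{R_j}\prod_{i<j}\frac{w_{ij}^{r_{ij}}}{r_{ij}!}.\tag{1}$$
Here $R=(r_{ij})$ runs over the symmetric matrices of nonnegative integers with zero diagonal, and $R_j=\sum_i r_{ij}$. In other words, expand $\exp\sum_{i<j}u_iu_jw_{ij}$ and replace each $u_1^{R_1}\cdots u_n^{R_n}$ by $d_{R_1}\cdots d_{R_n}$.

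As in [1], the vacuum expectation value $\mathcal W_n(x_1,\dots,x_n)$ of $\varphi$ is the series of distributions obtained from (1) by putting $w_{ij}=\Delta_+(x_i-x_j)$ for $i<j$. In particular $\mathcal W_0=1$ and $\mathcal W_1=d_0$. We write $W_n$ for the same series in the variables $\xi_j=x_j-x_{j+1}$.

### Statement

**Theorem (Soloviev [1]).** *Let $g>0$, let the $d_r$ be real with $d_r^2\le C(2g)^r r!$, and put $\ell=\sqrt{g/6}$. The following hold for all $n\ge2$.*

**(A) Analyticity.** *The series $W_n$ converges absolutely and uniformly in the tube $(\mathbb R^4+iV_\ell^-)^{n-1}$ to a holomorphic function.*

**(B) Quasilocalizability.** *The series $W_n$ and $\mathcal W_n$ converge absolutely on each element of $A_\ell(\mathbb R^{4(n-1)})$ and $A_{\ell(n-1)/2}(\mathbb R^{4n})$, respectively, and define continuous functionals on these spaces.*

**(C) Wightman properties.** *On test functions in $A_\infty$, the family $(\mathcal W_n)$ is Hermitian, positive definite and Poincaré invariant, and $\operatorname{supp}\widehat W_n\subset(\overline{V^+})^{n-1}$.*

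**(D) Quasilocality.** *Let $1\le k<n$. Let $S$ be the linear map of the $\xi$'s induced by exchanging $x_k$ and $x_{k+1}$: it sends $\xi_k$ to $-\xi_k$ and adds $\xi_k$ to those of $\xi_{k\pm1}$ that exist. Then*
$$T(f)=(W_n,f)-(W_n,f\circ S),\qquad f\in A_{2\ell}(\mathbb R^{4(n-1)}),$$
*extends continuously to $A_{2\ell}(V_{(k)})$, where $V_{(k)}=\{\xi:\xi_k^2>0\}$.*

**(E) Clustering.** *Let $1\le k<n$ and let $a$ be spacelike. For $h\in A_\infty(\mathbb R^{4n})$ put $h_\lambda(x)=h(x_1,\dots,x_k,x_{k+1}-\lambda a,\dots,x_n-\lambda a)$. Then*
$$|(\mathcal W_n-\mathcal W_k\otimes\mathcal W_{n-k},\,h_\lambda)|\le \frac{K\,\|h\|_{\ell(n-1)/2,\,4n+3}}{1+\lambda^2}.$$

Throughout, $K$ denotes constants independent of the test function, the integration variables and $\lambda$.

Parts (B)–(E) give all the axioms (a.1)–(a.7) of [1] with fundamental length $2\sqrt{g/6}$. This is the main result of that paper, its Theorem 5. The field $:\!e^{g\phi^2}\!:$ satisfies the hypothesis with $C=1$, since its odd coefficients vanish and $d_{2m}^2=g^{2m}(2m)!\binom{2m}{m}$. So (A), (B) and (D) also contain Theorems 1, 2 and 3 of [1].

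### Earlier work

Formula (1) is Wick's theorem in the form used by Jaffe [2]. Rieckers [3] constructed $:\!e^{g\phi^2}\!:$ on smaller spaces of entire test functions. Brüning and Nagamachi [4] verified a weaker system of axioms for this field. The theorem above is due to Soloviev [1], whose proof of (D) follows the method of Smirnov and Soloviev [5]. The sequel [6] takes the axioms as its starting point. I know of no proof of the theorem other than that in [1].

### What is new

The contribution is the proof. The argument in [1] carries the series through each step term by term. We sum it first and then work with a single bounded, symmetric, holomorphic function.

| Step | In [1] | Here |
|---|---|---|
| $\Delta_+$ outside the tube | Bargmann–Hall–Wightman theorem, then three cases treated by complex Lorentz transformations | An explicit formula and one inequality for $\operatorname{Re}\sqrt{-z^2}$ |
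| Convergence | A multinomial estimate, adapted again for the exchanged plane, the connecting surface and clustering | One Gaussian integral |
| Quasilocality | Stokes' theorem on a $(4n-3)$-dimensional surface, for each term | Cauchy's theorem for a rectangle |
| Clustering | A partition of the series and a splitting of each integration domain | Lipschitz continuity of $F_n$ |

Several ideas are borrowed. From [1] I keep the equally spaced imaginary parts, the use of $\sum p^{-2}=\pi^2/6$, and the limiting argument for (C). Moving a contour across the spacelike region comes from [1, 5]. Lemma 2 turns the Gaussian integral that Nagamachi and Brüning [7, §2] use for the pure Gaussian field into a majorant for arbitrary coefficients.

### Background used

We use no result of [1], and only the following textbook facts about Wick *polynomials* [8, 9].

1. If the $d_r$ are real and only finitely many are nonzero, then $\varphi$ is a Wightman field. Its vacuum expectation values are given by (1) and have the properties in (C) on Schwartz space.
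2. Each product $\prod_{i<j}\Delta_+(x_i-x_j)^{r_{ij}}$ is the boundary value of the corresponding product $M(\zeta)$ of holomorphic functions, where $\zeta_j=z_j-z_{j+1}$ and $\operatorname{Im}\zeta_j\in V^-$.

Let $\eta\in(V^-)^{n-1}$, and let $f$ be holomorphic and rapidly decreasing in a tube whose base contains the segment $[0,\eta]$. Then
$$(M,f)=\int_{\operatorname{Im}\zeta=\eta}M(\zeta)f(\zeta)\,d\zeta .\tag{2}$$
Indeed, shift the plane of integration for $M(\zeta+i\varepsilon\eta)f(\zeta)$ and let $\varepsilon\downarrow0$. The same formula holds in the variables $z_1,\dots,z_n$.

## 2. Summing the series

For $z\in\mathbb C^4$ put $s(z)=\operatorname{Re}\sqrt{-z^2}$, taking the root with nonnegative real part.

**Lemma 1.** *The function $\Delta_+$ extends to an even holomorphic function $\Delta$ on $\{s>0\}$, with $|\Delta|\le(2\pi s)^{-2}$. For all $x,y\in\mathbb R^4$,*
$$s(x+iy)^2\ge\max(y^2,\ y^2-x^2).\tag{3}$$

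*Proof.* We have $z^2=x^2-y^2+2i\,x\cdot y$, so
$$2s^2=|z^2|+y^2-x^2 .$$
Since $|z^2|\ge y^2-x^2$, this gives $s^2\ge y^2-x^2$. The bound $s^2\ge y^2$ is trivial unless $y$ is timelike. In that case $(x\cdot y)^2\ge x^2y^2$, hence $|z^2|\ge x^2+y^2$, and the bound follows.

On $\{s>0\}$ define
$$\Delta(z)=\frac1{4\pi^2}\int_\mu^\infty e^{-\omega\sqrt{-z^2}}\sqrt{\omega^2-\mu^2}\;d\omega .$$
This classical integral is even and holomorphic, and its modulus is at most $(4\pi^2)^{-1}\int_0^\infty e^{-\omega s}\omega\,d\omega=(2\pi s)^{-2}$. In polar coordinates, with $\omega=p^0$, the definition of $\Delta_+(-ive_0)$ for $v>0$ is exactly this integral. By Lorentz invariance $\Delta=\Delta_+$ on $iV^-$, and by the identity theorem on all of $\mathbb R^4+iV^-$. ∎

Put $\|w\|=\max_j\sum_i|w_{ij}|$.

**Lemma 2.** *If $2g\|w\|\le q<1$, the absolute values of the terms of (1) have sum at most $C^{n/2}(1-q)^{-n}$.*

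*Proof.* Let $d\nu=ue^{-u^2/2}du$ on $(0,\infty)$. Its moments satisfy $m_0=1$, $m_1=\sqrt{\pi/2}$ and $m_{r+2}=(r+2)m_r$. By induction $m_r^2\ge r!$, so $|d_r|\le\sqrt C\,(2g)^{r/2}m_r$. The sum in question is therefore at most
$$C^{n/2}\int\exp\Big(2g\sum_{i<j}u_iu_j|w_{ij}|\Big)\,d\nu(u_1)\cdots d\nu(u_n).$$
Since $2u_iu_j\le u_i^2+u_j^2$, the exponent is at most $\frac q2\sum_j u_j^2$. Finally, $\int e^{qu^2/2}d\nu=(1-q)^{-1}$. ∎

Fix $n\ge2$. Since $\sum_{p<n}p^{-2}<\pi^2/6$, we can fix $0<l<\ell$ such that
$$q:=\frac{g}{\pi^2l^2}\sum_{p=1}^{n-1}\frac1{p^2}<1 .$$
By Lemma 2, the power series $F_n$ converges absolutely on the open ball $2g\|w\|<1$. On the smaller compact ball
$$B=\{w:2g\|w\|\le q\}$$
it therefore converges absolutely and uniformly, and its sum is bounded and Lipschitz.

Call $z=(z_1,\dots,z_n)\in\mathbb C^{4n}$ **separated** if there is a permutation $\sigma$ of $\{1,\dots,n\}$ such that
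$$s(z_i-z_j)\ge l\,|\sigma(i)-\sigma(j)|\qquad\text{for all }i\ne j.\tag{4}$$
Put $w_{ij}(z)=\Delta(z_i-z_j)$ for $i\ne j$. This matrix is symmetric because $\Delta$ is even. For fixed $j$, the number $|\sigma(i)-\sigma(j)|$ takes each value at most twice, so Lemma 1 gives $w(z)\in B$ for every separated $z$. Also, (1) is unchanged when the indices are relabelled. This proves:

**Proposition.** *The series $G(z)=F_n(w(z))$ converges absolutely and uniformly on the set of separated configurations. Its sum is bounded on this set, holomorphic near it, and symmetric in $z_1,\dots,z_n$.*

Both $G$ and the property of being separated depend only on the differences $\zeta_j=z_j-z_{j+1}$, so we also write $G(\zeta)$.

## 3. Proof of the theorem

### (A) and (B)

Suppose that every $\operatorname{Im}\zeta_j$ lies in $\overline{V_l^-}$. The reverse triangle inequality for timelike vectors gives $(\operatorname{Im}(z_i-z_j))^2\ge l^2(i-j)^2$. By (3), $\zeta$ is separated, with $\sigma$ the identity. The Proposition gives (A).

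It also lets us sum (2), with absolute convergence. For $f$ as in (2),
$$(W_n,f)=\int_{\operatorname{Im}\zeta=\eta}Gf\,d\zeta\qquad\text{whenever all }\eta_j\in\overline{V_l^-}.\tag{5}$$
Taking $\eta_j=-le_0$ gives $|(W_n,f)|\le K\|f\|_{l,4n-3}$. In the same way,
$$(\mathcal W_n,h)=\int_\Pi Gh\,dz,\qquad \Pi=\big\{z:\operatorname{Im}z_j=\big(j-\tfrac{n+1}2\big)le_0\big\},\tag{6}$$
so $|(\mathcal W_n,h)|\le K\|h\|_{l(n-1)/2,\,4n+1}$. Since $l<\ell$, this proves (B).

### (C)

Replacing $d_r$ by $0$ for $r>N$ keeps just the terms of (1) with all $R_j\le N$. By (B), the vacuum expectation values of these Wick polynomials converge to those of $\varphi$ on every test function in $A_\infty$. Each property in (C) consists of equalities or non-strict inequalities among finitely many such values, so it passes to the limit. For the spectral condition, note that Fourier transforms of $C_c^\infty$ functions belong to $A_\infty$.

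### (D)

Let $\eta^\pm_k=\pm le_0$, and $\eta_j^\pm=-2le_0$ for $j\ne k$. Every component of $\eta^-$ and of $S\eta^+$ equals $-le_0$ or $-2le_0$. Since $2l<2\ell$, we may apply (5) to $f$ with $\eta^-$ and to $f\circ S$ with $S\eta^+$. Now $S$ is an involution, and $G\circ S=G$ by symmetry. Hence
$$T(f)=\int_{\operatorname{Im}\zeta=\eta^-}Gf\,d\zeta-\int_{\operatorname{Im}\zeta=\eta^+}Gf\,d\zeta .$$
The two planes differ only in the coordinate $t=\zeta_k^0$. Let $\xi'\in\mathbb R^{4n-5}$ collect the real parts of the other coordinates, and let $\Sigma$ be the strip $|\operatorname{Im}t|\le l$, with positively oriented boundary. Then
$$T(f)=\int d\xi'\int_{\partial\Sigma}Gf\,dt.\tag{7}$$

Fix $\xi'$ and let $t$ range over $\Sigma$. We claim that *$\zeta$ is separated whenever $s(\zeta_k)\ge l$*.

Take $\sigma$ to be the transposition of $k$ and $k+1$. The increment $\sigma(j+1)-\sigma(j)$ is $-1$ for $j=k$ and at most $2$ otherwise. So for every $j$,
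$$\operatorname{Im}\zeta_j=-c_je_0\quad\text{with}\quad c_j\ge l\,(\sigma(j+1)-\sigma(j)).$$
Summing, for $i<j$ we get $\operatorname{Im}(z_i-z_j)=-ce_0$ with $c\ge l(\sigma(j)-\sigma(i))$. This lower bound is positive unless $(i,j)=(k,k+1)$. Thus (3) gives (4) for every other pair, and for that pair (4) is the assumption $s(\zeta_k)\ge l$. This proves the claim.

Let $\rho$ be the Euclidean length of the spatial part of $\xi_k$, and consider the rectangle
$$Q=\{t\in\Sigma:\ |\operatorname{Re}t|<\rho-l\},$$
which is empty if $\rho\le l$. On $\overline Q$, (3) gives $s(\zeta_k)^2\ge\rho^2-(\operatorname{Re}t)^2\ge l^2$. So $\zeta$ is separated there, and $Gf$ is holomorphic in $t$ near $\overline Q$. By Cauchy's theorem we may remove $Q$ from the strip in (7):
$$T(f)=\int d\xi'\int_{\partial(\Sigma\setminus Q)}Gf\,dt.\tag{8}$$

The right side of (8) is the required extension. On its contour $\zeta$ is separated, so $|G|\le K$. Moreover $|\operatorname{Re}t|\ge\rho-l$ and $|\operatorname{Im}t|\le l$, so $t$ lies within $\sqrt2\,l$ of a real number of modulus at least $\rho$. The other coordinates have imaginary parts of modulus at most $2l$. Hence $\operatorname{dist}(\zeta,V_{(k)})\le2l$, and for every $f\in A_{2\ell}(V_{(k)})$ we have on the contour
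$$|Gf|\le K\,\|f\|_{V_{(k)},2l,4n-2}\,(1+|t|)^{-2}(1+|\xi'|)^{-(4n-4)} .$$
The $t$-contour lies in two horizontal lines and at most two vertical segments of length $2l$, so $\int(1+|t|)^{-2}|dt|\le4+4l$ along it. The last factor is integrable over $\mathbb R^{4n-5}$. Thus (8) is continuous on $A_{2\ell}(V_{(k)})$.

### (E)

Call $w_{ij}=w_{ji}$ a *cross entry* if $i\le k<j$. The terms of (1) containing no cross entry form the product series $\mathcal W_k\otimes\mathcal W_{n-k}$. Their sum is $F_n(w^0)$, where $w^0$ is $w$ with its cross entries replaced by zero. After a real translation of variables, (6) gives
$$(\mathcal W_n-\mathcal W_k\otimes\mathcal W_{n-k},\,h_\lambda)=\int_\Pi\big[F_n(w)-F_n(w^0)\big]\,h(z)\,dz,$$
where $w=w(z_1,\dots,z_k,z_{k+1}+\lambda a,\dots,z_n+\lambda a)$. Both $w$ and $w^0$ lie in $B$, where $F_n$ is Lipschitz. So the bracket is bounded by $K$ times the largest modulus of a cross entry.

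Let $x=\operatorname{Re}z$ and $s=s(z_i-z_j-\lambda a)$ with $i\le k<j$. By (3), $s\ge l$ and
$$s^2\ge-(x_i-x_j-\lambda a)^2\ge\tfrac12|a^2|\lambda^2-K|x|^2 .$$
Together these give $1+\lambda^2\le K(1+|x|)^2s^2$. By Lemma 1, every cross entry has modulus at most $K(1+|x|)^2/(1+\lambda^2)$. Integrating against $|h|$ proves (E), and completes the proof of the theorem. ∎

## 4. Two by-products

Neither remark is needed above.

**The constant $2\ell$ in (D) can be lowered to $1.8\,\ell$.** The proof of (D) used separation only to ensure that $2g\|w\|$ stays below a constant less than $1$ for $t\in\partial\Sigma\cup\overline Q$. We can estimate this norm directly, for any $l>0$. The ratio $s(z_i-z_j)/l$, for $i<j$, is at least

- $2(j-i)$ if $j\le k$ or $i>k$;
- $1$ for the pair $(k,k+1)$;
- $2(j-i)-3$ for the other pairs with $i\le k<j$.

In units of $(2\pi l)^{-2}$, rows $k$ and $k+1$ of $(|w_{ij}|)$ therefore have sum at most $\pi^2/24+1+\pi^2/8=1+\pi^2/6$. The other rows have sum at most $\pi^2/12+\pi^2/8$, which is smaller. Hence
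$$2g\|w\|\le\Big(\frac12+\frac3{\pi^2}\Big)\frac{\ell^2}{l^2}<0.804\,\frac{\ell^2}{l^2}.$$
Taking $l$ slightly below $0.9\,\ell$, formula (8) extends $T$ continuously to $A_{1.8\ell}(V_{(k)})$.

**The constant $\ell$ in (A) is the best one independent of $n$.** Take $\mu=0$ and $\varphi=\,:\!e^{g\phi^2}\!:$. The numbers $(2g)^{-r/2}d_r$ are the moments of the standard normal law, so $F_n(w)=\det(1-2gw)^{-1/2}$ for small $w$, as in [7]. Let $H$ be the $n\times n$ matrix with entries $(i-j)^{-2}$ and zero diagonal. At $\zeta_j=-ive_0$, for large $v$,
$$G^2\,\det\Big(1-\frac{g}{2\pi^2v^2}H\Big)=1 .$$
If $G$ continues holomorphically to $(\mathbb R^4+iV^-_{L})^{n-1}$, this identity persists for all $v>L$. So every eigenvalue of $H$ is at most $2\pi^2L^2/g$. The largest eigenvalue is at least $n^{-1}\sum_{i,j}H_{ij}$, which tends to $\pi^2/3$. A value of $L$ that works for every $n$ must therefore satisfy $L^2\ge g/6$.

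## References

[1] M. A. Soloviev, *Quantum field theory with a fundamental length: A general mathematical framework*, J. Math. Phys. **50** (2009), 123519; arXiv:0912.0595.

[2] A. Jaffe, *Entire functions of the free field*, Ann. Phys. **32** (1965), 127.

[3] A. Rieckers, Int. J. Theor. Phys. **4** (1971), 55.

[4] E. Brüning and S. Nagamachi, *Relativistic quantum field theory with a fundamental length*, J. Math. Phys. **45** (2004), 2199.

[5] A. G. Smirnov and M. A. Soloviev, *On Wick power series convergent to nonlocal fields*, arXiv:math-ph/0104007.

[6] M. A. Soloviev, *Reconstruction in quantum field theory with a fundamental length*, arXiv:1012.3546.

[7] S. Nagamachi and E. Brüning, *Solution of a linearized model of Heisenberg's fundamental equation I*, arXiv:0804.1663.

[8] A. S. Wightman and L. Gårding, *Fields as operator-valued distributions in relativistic quantum theory*, Ark. Fys. **28** (1964), 129.

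[9] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That*, Benjamin, 1964, Chapters 2 and 3.
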